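# Temporal companions of intermediate predicate logics and the incompleteness of Q°S4.t

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezhanishvili and Carai embedded intuitionistic predicate logic into the tense logic Q°S4.t. We extend their theorem to every subframe logic Λ: adding the translated propositional axioms of Λ to Q°S4.t captures exactly the intuitionistic predicate logic of the Kripke frames for Λ. Among all logics with disjunction-free axioms, we show that exactly four have a least predicate extension that embeds into some extension of Q°S4.t. We also answer two completeness questions negatively. The logic Q°S4.t is Kripke incomplete, and no finite set of axiom schemes completes it. Corsi's logic Q°K + BF is Kripke incomplete as well.

## 1. Introduction

The temporal translation of [1] commutes with ⊥, ∧, ∨ and is otherwise given by

$$P(\bar x)^t=\Box_FP(\bar x),\qquad (A\to B)^t=\Box_F(A^t\to B^t),$$
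$$(\forall xA)^t=\Box_F\forall xA^t,\qquad (\exists xA)^t=\Diamond_P\exists xA^t.$$

Write $T_0$ for Q°S4.t and $\operatorname{cl}(A)$ for the universal closure of $A$. For a tense logic $T\supseteq T_0$, put

$$\operatorname{Int}(T)=\{A: T\vdash \operatorname{cl}(A^t)\}.$$

We call $T$ a *temporal companion* of $L$ if $\operatorname{Int}(T)=L$.

### Previous results

The main theorem of Bezhanishvili and Carai [1] is

$$\operatorname{Int}(T_0)=\mathsf{IQC}.$$

They leave open the following questions.

1. For which intermediate predicate logics and extensions of $T_0$ does the translation remain full and faithful?
2. Is $T_0$ Kripke complete?
3. Is Q°K + BF Kripke complete? This question is due to Corsi [6, p. 1510].

The semantic argument of [1] gives every Kripke complete logic a companion, namely the set of tense formulas valid on its frames. It supplies no axioms for that companion, and it says nothing about incomplete logics.

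The monadic case is studied in [2]. Lyon, Shillito and Tiu [14] give a complete sequent calculus for bi-intuitionistic logic with increasing domains, using explicit existence assumptions. Belardinelli [3] proves incompleteness for a different system with BF, in a language with an existence predicate. Shimura [16] proves that predicate extensions of subframe logics are Kripke complete when the constant domain axiom is added. Without that axiom they are often incomplete (Ono [15], Ghilardi [11]). I know of no previous answer to questions 2 and 3.

### New results

Let Λ be a propositional logic with $\mathsf{IPC}\subseteq\Lambda\subseteq\mathsf{CPC}$. A *Λ-frame* is a preorder validating Λ. We associate three logics with Λ:

- $\mathsf Q\Lambda$ is $\mathsf{IQC}$ plus all substitution instances of Λ.
- $\widehat{\mathsf Q}\Lambda$ is the set of formulas true in all intuitionistic Kripke models, with increasing domains, over Λ-frames.
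- $T_\Lambda$ is $T_0$ plus all substitution instances of $\varphi^t$ for $\varphi\in\Lambda$.

A *subframe logic* is one axiomatizable over $\mathsf{IPC}$ by $\{\wedge,\to\}$-formulas. There are continuum many, including the logics of bounded depth and of bounded width [4, §11.3].

**Theorem A.** *For every subframe logic Λ,*
$$\operatorname{Int}(T_\Lambda)=\widehat{\mathsf Q}\Lambda.$$
*Moreover, a sentence $A$ follows from a set Γ of sentences at all worlds of all Kripke models over Λ-frames iff $T_\Lambda\vdash\bigwedge\Gamma_0^t\to A^t$ for some finite $\Gamma_0\subseteq\Gamma$.*

The main theorem of [1] is the case $\Lambda=\mathsf{IPC}$. The next theorem shows that $\widehat{\mathsf Q}\Lambda$ can almost never be replaced by $\mathsf Q\Lambda$, whichever tense logic is used. As usual, $\mathsf{KC}=\mathsf{IPC}+\neg p\vee\neg\neg p$ and $\mathsf{LC}=\mathsf{IPC}+(p\to q)\vee(q\to p)$.

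**Theorem B.** *Let Λ be axiomatizable by disjunction-free formulas. Then $\mathsf Q\Lambda$ has a temporal companion iff Λ is $\mathsf{IPC}$, $\mathsf{KC}$, $\mathsf{LC}$ or $\mathsf{CPC}$. In these four cases $T_\Lambda$ is a companion.*

Let $\nabla=\Diamond_P\Diamond_F$, let $S$ be a binary predicate letter, and put

$$\Pi_n=\exists x\,\nabla^n\exists y\,S(x,y)\ \to\ \nabla^n\exists y\,\nabla^n\exists x\,\nabla^nS(x,y).$$

Let $V_d$ be the set of formulas of modal depth at most $d$ that are valid on all $T_0$-frames.

**Theorem C.** *Each $\Pi_n$ is valid on all $T_0$-frames. If $n>d\geq 0$ and $\mathsf{KC}\not\subseteq\Lambda$, then $T_\Lambda+V_d\nvdash\Pi_n$. In particular, Q°S4.t is Kripke incomplete, and the logic of its frames is not finitely axiomatizable over it.*

**Theorem D.** *Every logic between Q°K + BF and Q°S4 + BF + NID, inclusive, is Kripke incomplete.*

Theorems C and D settle questions 2 and 3. Theorems A and B settle question 1 for the stated classes. We do not classify arbitrary intermediate predicate logics.

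## 2. Preliminaries

As in [1], the language has no equality, constants or function symbols. The axioms of $T_0$ are all instances of theorems of the propositional tense logic S4.t, together with:

- **UI°:** $\forall y(\forall xA\to A(y/x))$.
- **Dist:** $\forall x(A\to B)\to(\forall xA\to\forall xB)$.
- **Perm:** $\forall x\forall yA\leftrightarrow\forall y\forall xA$.
- **Vac:** $A\to\forall xA$, for $x$ not free in $A$.
- **NID:** $\forall xA\to A$, for $x$ not free in $A$.
- **CBF:** $\Box_F\forall xA\to\forall x\Box_FA$.

The rules are modus ponens, generalization and the two necessitation rules. In the tense language, $\exists$ abbreviates $\neg\forall\neg$.

Replacement of equivalents and renaming of bound variables are derivable. We therefore identify alphabetic variants and make all substitutions capture-avoiding.

A *tense logic* contains $T_0$ and is closed under the rules and under substitution, both of formulas for predicate letters and of variables for free variables. By induction on derivations, closing a substitution-closed set of axioms under the rules preserves closure under substitution. Thus $T_\Lambda$ is a tense logic.

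A *$T_0$-frame* is a tuple $(W,\le,D,U)$, where $\le$ is a preorder and $\varnothing\ne D_w\subseteq D_v\subseteq U$ whenever $w\le v$. A model interprets the predicate letters at each world by relations on $U$. Variables take values in $U$, and quantifiers at $w$ range over $D_w$. The modalities $\Box_F,\Box_P$ refer to $\le$ and its converse. The logic $T_0$ is sound for these frames [1, §4].

We also allow preorders in intuitionistic models, since collapsing clusters does not affect forcing. A tense model $M$ gives an intuitionistic model $M^\circ$ on $(W,\le,D)$: for $\bar a$ in $D_w$, the world $w$ forces $P(\bar a)$ iff $\Box_FP(\bar a)$ holds there in $M$.

Let $A^g$ be the ordinary Gödel translation, defined like $A^t$ except that $(\exists xA)^g=\exists xA^g$. It contains no past operators. Call $B$ *persistent* if $T_0\vdash B\to\Box_FB$.

**Lemma 1.**

(a) *$A^g$ is persistent, and $T_0\vdash A^t\leftrightarrow A^g$.*

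(b) *For parameters in $D_w$, we have $M^\circ,w\Vdash A$ iff $M,w\models A^g$.*

(c) *$T_\Lambda$ is sound for $T_0$-frames over Λ-frames, and $\mathsf Q\Lambda\subseteq\operatorname{Int}(T_\Lambda)\subseteq\widehat{\mathsf Q}\Lambda$.*

*Proof.* (a) Persistent formulas include ⊥ and all formulas $\Box_FB$, and they are closed under ∧ and ∨. From UI° we obtain $\forall x(B\to\exists xB)$. Necessitation and CBF give $\forall x\Box_F(B\to\exists xB)$, hence $\exists x\Box_FB\to\Box_F\exists xB$. So persistent formulas are also closed under ∃. Finally, $\Diamond_PB\leftrightarrow B$ is provable for persistent $B$. Both assertions follow by induction on $A$.

(b) This is immediate by induction on $A$.

(c) Under a fixed assignment, each formula $\Box_FB$ defines an upset. So all instances of $\varphi^t$, for $\varphi\in\Lambda$, are valid over Λ-frames. This proves soundness. Every intuitionistic model has the form $M^\circ$, so (a) and (b) give the second inclusion.

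If $\mathsf Q\Lambda\vdash A$, then $\mathsf{IQC}\vdash B\to A$, where $B$ is a conjunction of universal closures of instances of Λ. By (a), the translation of an instance $\varphi(C_1,\dots,C_k)$ is equivalent to $\varphi^t(C_1^t,\dots,C_k^t)$. Generalization and necessitation then give $T_\Lambda\vdash B^t$. The main theorem of [1] gives $T_0\vdash\operatorname{cl}(\Box_F(B^t\to A^t))$. Hence $T_\Lambda\vdash\operatorname{cl}(A^t)$. ∎

## 3. A model construction

By Theorem C, we cannot expect a truth lemma for all tense formulas. We prove one for formulas without past operators, although the past operators are essential to the construction.

Fix a set $T\supseteq T_0$ closed under the rules. Let $\mathcal C$ be the set of maximal $T$-consistent sets of formulas. Write $\Delta R\Delta'$ if $\Box_FB\in\Delta$ always implies $B\in\Delta'$.

We use the following standard propositional facts.

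- $R$ is a preorder.
- $\Diamond_FB\in\Delta$ iff some $R$-successor of Δ contains $B$, and $\Diamond_PB\in\Delta$ iff some $R$-predecessor does.
- The sets $\{\Delta:B\in\Delta\}$ form a clopen basis for a compact topology on $\mathcal C$, and $R$ is closed in $\mathcal C^2$.

The next proof uses the familiar tense-logical device of describing a finite tree by a single formula at any chosen node.

**Lemma 2.** *Let Γ be a $T$-consistent set whose free variables lie in a finite set $X_0$. Enumerate the other variables as $y_1,y_2,\dots$. There are a set $W$, a map $\lambda:W\to\mathcal C$ and "birthplaces" $\beta(y_i)\in W$ with the following properties, where $u\le v$ means $\lambda(u)R\lambda(v)$.*

1. *$\Gamma\subseteq\lambda(w_0)$ for some $w_0\in W$.*
2. *If $\Box_FB\notin\lambda(u)$, then $B\notin\lambda(v)$ for some $v\ge u$. The same holds for $\Box_P$, with $v\le u$.*
3. *For every $u$ and every formula $\forall xB$, there is $y$ with $\beta(y)=u$ and $(B(y/x)\to\forall xB)\in\lambda(u)$.*
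4. *If $T\vdash\forall y_iG$ and $\operatorname{FV}(G)\subseteq X_0\cup\{y_1,\dots,y_i\}$, then $G\in\lambda(\beta(y_i))$.*

*Proof.* At each stage we have a finite tree with oriented edges, a finite set $X$ of variables, and a *labelling*. A labelling is a map λ from the nodes to $\mathcal C$ such that $\lambda(u)R\lambda(v)$ for every edge $u\to v$. An *$X$-formula* is one whose free variables lie in $X$. Later stages may change the label of an existing node, but they will not change which $X$-formulas belong to it.

Start with $X=X_0$ and a single node whose label extends Γ. A *task* consists of an existing node $u$ and an $X$-formula beginning with $\Box_F$, $\Box_P$ or ∀. Schedule the stages so that every task that arises is eventually treated.

For a task $(u,\Box_FB)$, add a new node $v$ and an edge $u\to v$. If $\Box_FB\notin\lambda(u)$, label $v$ by an $R$-successor of $\lambda(u)$ omitting $B$. Otherwise label it by $\lambda(u)$. Treat $\Box_P$ symmetrically.

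For a task $(u,\forall xB)$, let $y$ be the first variable $y_i$ outside $X$, and put $\beta(y)=u$. We claim that there is a labelling $\lambda'$ of the same tree such that:

- $\lambda'$ agrees with λ on $X$-formulas;
- $\lambda'(u)$ contains $B(y/x)\to\forall xB$;
- $\lambda'(u)$ contains every $(X\cup\{y\})$-formula $G$ with $T\vdash\forall yG$.

The labellings form a compact space, and these are closed conditions. Taking conjunctions, it therefore suffices to handle one $X$-formula $A_v\in\lambda(v)$ for each node $v$, and one formula $G$.

Root the underlying undirected tree at $u$. Starting from the leaves, define

$$\Theta_v=A_v\wedge\bigwedge_{v'\text{ a child of }v}\Diamond_{v,v'}\Theta_{v'},$$

where $\Diamond_{v,v'}$ is $\Diamond_F$ for an edge $v\to v'$ and $\Diamond_P$ for an edge $v'\to v$. Then $\Theta_u\in\lambda(u)$, so $\Theta_u$ is consistent. Conversely, any label for $u$ containing $\Theta_u$ extends outwards to a labelling in which each node $v$ receives $A_v$.

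It remains to show that $\Theta_u\wedge G\wedge(B(y/x)\to\forall xB)$ is consistent. If it is not, then

$$T\vdash G\wedge\Theta_u\to B(y/x)\wedge\neg\forall xB.$$

Generalize on $y$ and distribute the quantifier. We have $T\vdash\forall yG$, and $y$ is free in neither $\Theta_u$ nor $\forall xB$. So Vac and NID give

$$T\vdash\Theta_u\to\forall yB(y/x)\wedge\neg\forall xB.$$

This contradicts the consistency of $\Theta_u$ and proves the claim. Replace λ by $\lambda'$ and add $y$ to $X$.

Every variable eventually enters $X$. Hence the membership of each formula in each label eventually stabilizes. The limiting labels are maximal consistent and respect the edges, and properties 1–4 hold by construction. ∎

Now suppose $X_0=\varnothing$. Define a model $M$ on $(W,\le)$ whose outer domain is the set of variables, with

$$D_v=\{y:\beta(y)\le v\},\qquad I_v(P)=\{\bar y:P(\bar y)\in\lambda(v)\}.$$

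The domains increase, and they are nonempty by property 3. We evaluate formulas under the identity assignment.

**Lemma 3.** *If $B$ has no past operators and $\operatorname{FV}(B)\subseteq D_v$, then $M,v\models B$ iff $B\in\lambda(v)$.*

*Proof.* We first show:

$$\text{if }T\vdash\operatorname{cl}(H)\text{ and }\operatorname{FV}(H)\subseteq D_v,\text{ then }H\in\lambda(v).\tag{$*$}$$

List the free variables of $H$ as $z_1,\dots,z_m$ in their order of introduction, and put $H_i=\forall z_{i+1}\cdots\forall z_mH$. By Perm, $H_0\in T\subseteq\lambda(v)$. By UI°, necessitation and CBF,

$$T\vdash\forall z_i\,\Box_F(H_{i-1}\to H_i).$$

No free variable of $H_{i-1}\to H_i$ was introduced after $z_i$. So property 4 puts $\Box_F(H_{i-1}\to H_i)$ in $\lambda(\beta(z_i))$. Since $\beta(z_i)\le v$, the implication belongs to $\lambda(v)$. It follows that $H=H_m\in\lambda(v)$, proving $(*)$.

We now use induction on the length of $B$. The atomic and Boolean cases are immediate. The case of $\Box_F$ follows from property 2 and the fact that domains increase.

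If $\forall xC\notin\lambda(v)$, property 3 gives $y\in D_v$ with $C(y/x)\notin\lambda(v)$. If $\forall xC\in\lambda(v)$ and $y\in D_v$, apply $(*)$ to $\forall xC\to C(y/x)$. Its universal closure is provable by UI°, generalization, Perm and NID. Hence $C(y/x)\in\lambda(v)$. The induction hypothesis completes both directions. ∎

## 4. Proof of Theorem A

We use a form of the subreduction method of Fine [10] and Zakharyaschev [17].

Let $Z$ be a preorder and $F$ a finite poset. An *$F$-pattern* in $Z$ is a family of nonempty subsets $Z_s$, for $s\in F$, satisfying:

- **(P1)** If $z\in Z_s$, $z'\in Z_r$ and $z\le z'$, then $s\le r$.
- **(P2)** If $z\in Z_s$ and $s\le r$, then some $z'\ge z$ lies in $Z_r$.

The pattern is *cofinal* if every point of $Z$ is below a point of some $Z_s$. It is *definable* if $Z$ is a cone $\{\Delta:\Delta_0R\Delta\}$ in $\mathcal C$ and each $Z_s$ is $\{\Delta\in Z:X_s\in\Delta\}$ for some formula $X_s$.

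**Lemma 4.** *Suppose that $Z$ has an $F$-pattern and that $F$ refutes φ. Assume either that φ is a $\{\wedge,\to\}$-formula, or that φ is disjunction-free and the pattern is cofinal. Then $Z$ refutes φ. If the pattern is definable, some substitution instance of $\varphi^t$ is not in $T$.*

*Proof.* For an upset $V$ of $F$, let

$$V^*=\{z:\text{no }z'\ge z\text{ lies in a set }Z_s\text{ with }s\notin V\}.$$

This is an upset of $Z$. By (P1), a point of $Z_s$ belongs to $V^*$ iff $s\in V$. In particular, $V\ne F$ implies $V^*\ne Z$. The map $V\mapsto V^*$ preserves intersections, and it preserves $\varnothing$ when the pattern is cofinal.

It also preserves Heyting implication. Preservation of intersections gives $(V\to V')^*\subseteq V^*\to V'^*$. Conversely, suppose $z\notin(V\to V')^*$. Then $z$ is below a point of some $Z_s$, where $s\le r$ for some $r\in V\setminus V'$. By (P2), $z$ is below a point of $Z_r$, and that point lies in $V^*\setminus V'^*$.

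Thus the map takes a refuting valuation on $F$ to a refuting valuation on $Z$. In the definable case, $V^*$ is defined by $\Box_F\bigwedge_{s\notin V}\neg X_s$. Substituting these formulas into $\varphi^t$ gives an instance omitted by some member of $Z$. ∎

**Lemma 5.** *Let φ be a $\{\wedge,\to\}$-formula such that $T$ contains all instances of $\varphi^t$. Then the preorder $W$ of Lemma 2 validates φ.*

*Proof.* Suppose a valuation refutes φ at $w$, and select $w$. Whenever a selected point forces neither $\psi$ nor $\psi\to\chi$, where $\psi\to\chi$ is a subformula of φ, select one successor forcing $\psi$ but not $\chi$. Each such step increases the set of forced subformulas, so only finitely many points are selected.

Restriction to the selected points preserves forcing of subformulas. Keeping one point from each cluster, we obtain a finite rooted subposet $F\subseteq W$ refuting φ.

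If $s\not\le r$, some formula $\Box_FB$ belongs to $\lambda(s)\setminus\lambda(r)$. Taking conjunctions gives persistent formulas $Q_s$ such that, for $r\in F$, we have $Q_s\in\lambda(r)$ iff $s\le r$. Define by downward recursion on $F$

$$X_s=Q_s\wedge\bigwedge_{r\not\le s}\neg Q_r\wedge\bigwedge_{r>s}\Diamond_FX_r.$$

Then $X_s\in\lambda(s)$. These formulas define an $F$-pattern in the cone above $\lambda(w)$: persistence of $Q_s$ gives (P1), and the last conjunct gives (P2). This contradicts Lemma 4. ∎

**Proof of Theorem A.** The soundness directions follow from Lemma 1. For the converses, take $T=T_\Lambda$.

If $T\nvdash\operatorname{cl}(A^t)$, apply Lemma 2 to the consistent sentence $\neg\operatorname{cl}(A^g)$. By Lemma 5, $W$ is a Λ-frame. By Lemmas 3 and 1(b), $M^\circ$ refutes $A$ at $w_0$ for some parameters in $D_{w_0}$. Thus $A\notin\widehat{\mathsf Q}\Lambda$.

For the second assertion, suppose no suitable finite $\Gamma_0$ exists. Then $\Gamma^g\cup\{\neg A^g\}$ is consistent, and the same argument gives a world forcing Γ but not $A$. ∎

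## 5. Proof of Theorem B

The logics $\mathsf{IQC}$, $\mathsf{QKC}$, $\mathsf{QLC}$ and $\mathsf{QCPC}$ are complete for Kripke models with increasing domains over, respectively, arbitrary posets [13], directed posets [7], chains [5] and a single point. So $\mathsf Q\Lambda=\widehat{\mathsf Q}\Lambda$ in these cases, and Lemma 1(c) shows that $T_\Lambda$ is a companion.

For the negative direction, define

$$\pi_0=p_0,\qquad \pi_{n+1}=((p_{n+1}\to\pi_n)\to p_{n+1})\to p_{n+1}.$$

These are the usual iterated Peirce formulas. A preorder validates $\pi_n$ iff it has no strict chain of $n+1$ points. Every consistent proper extension of $\mathsf{LC}$ is the logic of a finite chain [8], and so contains some $\pi_n$.

Consequently, every other logic covered by Theorem B falls under one of these cases:

1. $\Lambda\ne\mathsf{CPC}$, and Λ contains some $\pi_n$.
2. $\mathsf{KC}\not\subseteq\Lambda$, and Λ contains a disjunction-free formula $\varphi\notin\mathsf{IPC}$.
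3. $\mathsf{KC}\subseteq\Lambda$, $\mathsf{LC}\not\subseteq\Lambda$, and Λ contains a disjunction-free formula $\varphi\notin\mathsf{KC}$.

Put $e=\bot$ in cases 1 and 2, and let $e$ be a propositional letter in case 3. Write ${\sim}B$ for $B\to e$, and set

$$\Phi=\begin{cases}{\sim}{\sim}\forall x(P(x)\vee{\sim}P(x))&\text{in case 1},\\ {\sim}{\sim}\forall x({\sim}P(x)\vee{\sim}{\sim}P(x))&\text{in cases 2 and 3}.\end{cases}$$

**Proposition 6.** *In each case, $\Phi\in\operatorname{Int}(T_\Lambda)\setminus\mathsf Q\Lambda$.*

Any temporal companion of a logic $L\supseteq\mathsf Q\Lambda$ contains $T_\Lambda$. So the proposition shows that no such $L$ omitting Φ has a companion. Taking $L=\mathsf Q\Lambda$ completes Theorem B.

### 5.1. The sentence Φ is not in QΛ

Let $F_1$ be the two-element chain, $F_2$ the three-element fork, and $F_3$ the fork with a top added.

**In case $i$, the frame $F_i$ validates Λ.** For $i=1$, this is the standard fact that every nonclassical intermediate logic is valid on $F_1$.

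For $i=2$ or $3$, choose a subdirectly irreducible Heyting algebra validating Λ and refuting $\mathsf{KC}$ or $\mathsf{LC}$, respectively. In it choose

$$(u,v)=(\neg a,\neg\neg a)\quad\text{or}\quad(u,v)=(a\to b,b\to a),$$

respectively, with $u\vee v\ne1$. In both cases $u\to v=v$ and $v\to u=u$. Hence $u,v$ are incomparable, and $\{u\wedge v,u,v,u\vee v,1\}$ is closed under ∧, ∨ and →.

In case 2 we have $u\wedge v=0$, so this is the algebra of upsets of $F_2$. Only the assumption $\mathsf{KC}\not\subseteq\Lambda$ was used here.

In case 3, every nonzero element has negation $0$, because the algebra validates $\mathsf{KC}$ and $1$ is join-irreducible. Thus $u\wedge v\ne0$, and adding $0$ gives a subalgebra isomorphic to the algebra of upsets of $F_3$.

**The countermodel.** The following construction is in the style of the incompleteness arguments in [11, 15]. Its worlds are the finite words over $\{0\}$ in case 1, and over $\{0,1\}$ otherwise, ordered by extension. Put

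$$D_s=\{c_0,c_1,d_0,\dots,d_{|s|}\}.$$

Each object has a *status* at $s$. The status of $c_j$ is $j$. For $k<|s|$, the status of $d_k$ is the digit $s(k)$. The status of $d_{|s|}$ is "undecided".

Let $P$ hold of exactly the objects of status $0$, and let all other letters be false. In case 3, add a top world ∞ containing all objects, at which $e$ and all atoms $P(a)$ hold.

Whether a word forces $B(\bar a)$ depends only on $B$ and the statuses of $\bar a$ at that word. This follows by induction on $B$ from three observations:

- All three statuses occur at every word.
- Passing from $s$ to any extension of $sj$ changes "undecided" to $j$ and preserves the other statuses of objects in $D_s$.
- Forcing at ∞ does not depend on the parameters.

Map the cone above $s$ onto $F_i$ by sending $s$ to the root, all extensions of $sj$ to the corresponding immediate successor, and ∞, if present, to the top. This map is a p-morphism. By the preceding paragraph, every formula with parameters in $D_s$ defines on this cone the preimage of an upset of $F_i$.

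Hence every instance of Λ holds at $s$. Every instance also holds at ∞, since that world is maximal. The model therefore satisfies $\mathsf Q\Lambda$.

At each word $s$, the object $d_{|s|}$ falsifies the disjunction inside Φ. Indeed, $P(d_{|s|})$ is false at $s$ and true at $s0$, while in cases 2 and 3 the word $s1$ forces ${\sim}P(d_{|s|})$. No word forces $e$. So the root forces ${\sim}\forall x(\cdots)$ but not $e$, and it refutes Φ.

### 5.2. The translation of Φ is in $T_\Lambda$

Suppose it is not. Apply Lemmas 2 and 3 with $T=T_\Lambda$ to obtain a model $M^\circ$ refuting Φ. There is then a world $w\nVdash e$ such that every $w'\ge w$ with $w'\nVdash e$ refutes the universal formula inside Φ.

In case 1, above each $w'\ge w$ some instance of $P(c)\vee\neg P(c)$ fails. So each such $w'$ has a strict successor. This gives an infinite strict chain, contradicting Lemma 5 for $\pi_n$.

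Now consider cases 2 and 3. Let $B_n$ be the tree of binary words of length at most $n$, and let $B_n^\top$ be $B_n$ with a top added.

**For some $n$, φ is refuted on $B_n$ in case 2, and on $B_n^\top$ in case 3.** The logic $\mathsf{IPC}$ is complete for finite trees. The logic $\mathsf{KC}$ is complete for finite rooted posets with a top, and hence, by unravelling, for finite trees with a top added.

Every finite tree $F$ has a cofinal pattern in $B_n$ for all sufficiently large $n$. For a one-point tree, use all of $B_n$. If $F$ has $k\ge1$ immediate subtrees, assign root to root and choose $j\ge1$ with $2^j\ge k$. In each cone at level $j$, inductively place a cofinal pattern of one of these subtrees, using each subtree at least once. The resulting pattern extends when a top is added to both trees. Lemma 4 now proves the assertion. Fix such an $n$.

**A definable pattern.** We choose worlds $w_s\ge w$ not forcing $e$, for all binary words $s$, starting with $w_\varnothing=w$. Given $w_s$, there are $w'\ge w_s$ and $c_s\in D_{w'}$ such that $w'$ forces neither ${\sim}P(c_s)$ nor ${\sim}{\sim}P(c_s)$. So we can choose $w_{s0},w_{s1}\ge w'$, neither forcing $e$, with

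$$w_{s0}\Vdash P(c_s),\qquad w_{s1}\Vdash{\sim}P(c_s).$$

Recall that the objects of $M$ are variables. Define the persistent formulas

$$\varepsilon=e^g,\qquad C_{s0}=\Box_FP(c_s),\qquad C_{s1}=\Box_F(C_{s0}\to\varepsilon).$$

They satisfy

$$T\vdash C_{s0}\wedge C_{s1}\to\varepsilon.\tag{$\dagger$}$$

Let $Q_s$ be the conjunction of the formulas $C_r$ over all nonempty prefixes $r$ of $s$. For $s\in B_n$, put

$$X_s=\begin{cases}Q_s\wedge\neg\varepsilon&\text{if }|s|=n,\\ Q_s\wedge\neg\varepsilon\wedge\Diamond_FX_{s0}\wedge\Diamond_FX_{s1}&\text{if }|s|<n.\end{cases}$$

Lemma 3, persistence and downward induction give $X_s\in\lambda(w_s)$.

These formulas define a $B_n$-pattern in the cone $Z\subseteq\mathcal C$ above $\lambda(w)$. Condition (P2) follows from the definition and transitivity.

For (P1), suppose $X_s\in\Delta$, $\Delta R\Delta'$ and $X_r\in\Delta'$. Then $\Delta'$ contains $Q_s$, $Q_r$ and $\neg\varepsilon$. By $(\dagger)$, the words $s,r$ are comparable. If $rj$ were a prefix of $s$, a successor of $\Delta'$ containing $X_{r(1-j)}$ would contain $C_{r0}$, $C_{r1}$ and $\neg\varepsilon$. This contradicts $(\dagger)$, so $s\le r$.

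**Cofinality in case 2.** For each $s$, any $\Delta\in Z$ either contains $C_{s1}$ or has a successor containing $C_{s0}$. Applying this $n$ times, we find a successor of Δ containing $Q_s$ for some leaf $s$. Since $\varepsilon=\bot$, that successor contains $X_s$. The pattern is therefore cofinal.

**Cofinality in case 3.** For persistent $C$, the translated $\mathsf{KC}$ axiom gives $\Diamond_FC\to\Box_F\Diamond_FC$. Hence $\lambda(w)$ contains both $\Box_F\Diamond_FC_0$ and $\Box_F\Diamond_FC_1$. By persistence and $(\dagger)$, every member of $Z$ has a successor containing ε. Assigning the persistent formula ε to the new top gives a definable cofinal $B_n^\top$-pattern.

In either case, Lemma 4 gives an instance of $\varphi^t$ outside $T_\Lambda$, although $\varphi\in\Lambda$. This contradiction proves Proposition 6 and Theorem B. ∎

## 6. Proof of Theorem C

The accessibility relation of $\nabla$ is "having a common predecessor", which is symmetric. Suppose the antecedent of $\Pi_n$ holds at $w$, with witnesses $a\in D_w$, a world $v$, and $b\in D_v$. To verify the consequent, go to $v$, choose $b$, return to $w$, choose $a$, and go to $v$ again. Thus $\Pi_n$ is valid.

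For unprovability, we define a nonstandard semantics in which quantifiers commute at each world but not across distant worlds. For earlier failures of quantifier permutation in free logic, see Fine [9] and Goldblatt and Hodkinson [12].

### The semantics

Fix $n>d$. Take the zigzag poset

$$w_0>w_1<w_2>\cdots>w_{2n-1}<w_{2n}.$$

There are three kinds of objects: a single object $*$, objects $a_i$, and objects $b_i$, for $i\in\mathbb N$. At every world, interpret $S$ as $\{(a_i,b_j):i<j\}$. All other letters are false.

Let $Y$ be a finite set of objects. Call $a_k$ *generic over $Y$* if $S(a_k,b)$ fails for every $b\in Y$. Call $b_k$ *generic over $Y$* if $S(a_i,b_k)$ holds for every $a_i\in Y$. Both conditions hold for all sufficiently large $k$.

Define $\models^*$ by the usual atomic, Boolean and modal clauses. Declare $w\models^*\forall xA[\sigma]$ iff $w\models^*A[\sigma(x:=c)]$ for each of the following *test objects* $c$:

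- the object $*$, at every world;
- at $w_0$, also the first $a_k$ generic over $\sigma(\operatorname{FV}(\forall xA))$;
- at $w_{2n}$, also the first $b_k$ generic over that set.

This definition respects renaming of bound variables and substitution of variables.

The *diagram* of an assignment on a finite set of variables records the kinds of their values and which pairs of values lie in $S$. The truth of $A$ at a given world depends only on the diagram on $\operatorname{FV}(A)$. This follows by induction, because the diagram obtained by adding $*$ or a generic object is determined by the old diagram and the kind of the new object. Consequently, **any generic object of the required kind may replace the first one in the quantifier clause.**

Let $T^*$ be the set of formulas true at all worlds under all assignments. It is closed under the rules.

**Lemma 7.** *Every substitution instance of a formula in $V_d$ belongs to $T^*$.*

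*Proof.* Let $C\in V_d$. Substitution of variables preserves validity and modal depth. So it suffices to consider an instance $C'$ obtained by replacing atoms $P(\bar x)$ by formulas $A_P(\bar x,\bar z)$, where the parameters $\bar z$ are not bound in $C$.

Fix a world $w$ and an assignment σ. We may assume that σ has finite range. Choose $k$ larger than every index occurring in this range.

The worlds within distance $d$ of $w$ along the zigzag cannot include both endpoints, because $2d<2n$. If they omit $w_{2n}$, put $(u,c)=(w_0,a_k)$. Otherwise put $(u,c)=(w_{2n},b_k)$. In either case, $c$ is generic over

$$Y=\operatorname{ran}(\sigma)\cup\{*,c\}.$$

Define an ordinary model $N$ on the zigzag, with outer domain $Y$. Put $D_u=\{*,c\}$ and $D_v=\{*\}$ for $v\ne u$. These domains increase because $u$ is maximal. Let $P(\bar e)$ hold at $v$ in $N$ iff $v\models^*A_P(\bar e,\sigma(\bar z))$.

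Let $G$ be a subformula of $C$, with corresponding instance $G'$. Suppose that $\operatorname{dist}(w,v)+\operatorname{depth}(G)\le d$, and that τ takes values in $Y$ and agrees with σ on $\bar z$. We claim that

$$N,v\models G[\tau]\quad\text{iff}\quad v\models^*G'[\tau].$$

Use induction on $G$. The atomic case is the definition of $N$, and the Boolean and modal cases are immediate. In the quantifier case, $v$ is not the endpoint opposite to $u$. If $v\ne u$, both semantics test only $*$. If $v=u$, both may test exactly $*$ and $c$, since $c$ is generic over $Y$.

As $C$ is valid, it holds in $N$. Hence $w\models^*C'[\sigma]$. ∎

The schemes UI°, Dist, Perm, Vac and NID consist of instances of valid formulas of modal depth zero. They belong to $T^*$ by Lemma 7.

CBF holds at maximal worlds because $\Box_F$ is trivial there. It holds at minimal worlds because their only test object, $*$, is tested everywhere.

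All instances of S4.t hold because the modal clauses are standard. Every cone of the zigzag is a fork or a point. So, by §5.1, all instances of $\varphi^t$ for $\varphi\in\Lambda$ also hold when $\mathsf{KC}\not\subseteq\Lambda$. Therefore $T_\Lambda+V_d\subseteq T^*$.

The antecedent of $\Pi_n$ holds at $w_0$: choose an $a$-object for $x$, move to $w_{2n}$, and choose a $b$-object generic over it for $y$.

The consequent is false everywhere. To make $S(x,y)$ true, its inner quantifier must choose an $a$-object for $x$. That object is generic over the value already chosen for $y$, so $S(x,y)$ fails. Thus $\Pi_n\notin T^*$.

Taking $\Lambda=\mathsf{IPC}$ and $d=0$ gives $T_0\nvdash\Pi_1$. Every finite set of valid formulas lies in some $V_d$, which gives the last assertion of Theorem C. ∎

### Adding an existence predicate

The construction of §3 does give full completeness once existence is expressible. Let $T_\Lambda^E$ be the calculus $T_\Lambda$ in a language with a distinguished unary predicate $E$, not subject to substitution, and with the additional axioms

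$$\forall xE(x),\qquad E(x)\to\Box_FE(x),\qquad E(y)\wedge\forall xA\to A(y/x).$$

**Corollary 8.** *For every subframe logic Λ, the calculus $T_\Lambda^E$ is sound and complete for tense models over Λ-frames in which $E$ denotes the inner domain.*

*Proof.* Soundness is immediate. If $A$ is unprovable, apply Lemma 2 to $\{\neg A\}$. Interpret predicates as in §3, but put $D_v=\{y:E(y)\in\lambda(v)\}$.

The domains increase by the second axiom. By the first axiom and property 4, $D_v$ contains every variable born at $v$. Properties 2 and 3, together with the third axiom, now give the truth lemma for all formulas. Lemma 5 shows that $W$ is a Λ-frame. ∎

## 7. Proof of Theorem D

The unimodal logic Q°K has all instances of theorems of K and the schemes UI°, Dist, Perm and Vac. Its rules are modus ponens, generalization and necessitation. The logic Q°S4 is defined in the same way from S4.

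Frames now have an arbitrary accessibility relation and arbitrary inner domains. The Barcan scheme BF is $\forall x\Box A\to\Box\forall xA$. A frame validates BF iff $D_v\subseteq D_w$ whenever $v$ is accessible from $w$ [1, §3; 6].

Consider the sentence

$$\Omega=\forall x\exists y\,\Box\bigl(q\to(S(x,y)\wedge\forall z\neg S(z,y))\bigr)\ \to\ \Box(q\to\forall x\bot).$$

**Every frame for BF validates Ω.** Suppose the antecedent holds at $w$, and let $v$ be an accessible world satisfying $q$. If $a\in D_v$, then $a\in D_w$. So for some $b$, both $S(a,b)$ and $\forall z\neg S(z,b)$ hold at $v$. This contradicts $a\in D_v$. Hence $D_v$ is empty, as the consequent requires.

**The logic Q°S4 + BF + NID does not prove Ω.** Take the reflexive two-element chain $w<v$, with

$$U=\mathbb N\cup\{*\},\qquad D_w=\mathbb N,\qquad D_v=\{*\}.$$

Let $q$ hold only at $v$. Interpret $S$ at both worlds as $\{(m,m+1):m\in\mathbb N\}$, and let all other letters be false.

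The sentence Ω fails at $w$. Its antecedent is witnessed by $y=x+1$, while $q$ holds at $v$ and $D_v\ne\varnothing$.

The formulas true throughout this model under all assignments are closed under the rules, and they include the axioms of Q°S4 + NID. It remains to verify every instance of BF.

At $v$, the modality is trivial, so BF holds there. Quantifiers at $v$ range only over $*$, which occurs in no pair of $S$. By induction, the truth of a formula at $v$ therefore depends only on which pairs of values of its free variables belong to $S$.

Fix a formula $A$ and an assignment σ. A sufficiently large $m\in\mathbb N$ is not $S$-related, in either direction, to itself or to the value of any free variable of $A$ other than $x$. Hence

$$v\models A[\sigma(x:=m)]\quad\text{iff}\quad v\models A[\sigma(x:=*)].$$

Suppose $w\models\forall x\Box A[\sigma]$. Reflexivity gives $w\models\forall xA[\sigma]$, and the displayed equivalence gives $v\models\forall xA[\sigma]$. So $w\models\Box\forall xA[\sigma]$, and BF holds at $w$ as well.

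Every logic in the stated interval therefore omits Ω, although all its frames validate Ω. ∎

## References

1. G. Bezhanishvili and L. Carai, *Temporal interpretation of intuitionistic quantifiers*, Advances in Modal Logic 13 (2020). arXiv:2009.00176.
2. G. Bezhanishvili and L. Carai, *Temporal interpretation of intuitionistic quantifiers: Monadic case*. arXiv:2009.00218.
3. F. Belardinelli, *Counterpart semantics at work: an incompleteness result in quantified modal logic*, extended abstract.
4. A. Chagrov and M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.
5. G. Corsi, *Completeness theorem for Dummett's LC quantified and some of its extensions*, Studia Logica 51 (1992).
6. G. Corsi, *A unified completeness theorem for quantified modal logics*, J. Symbolic Logic 67 (2002).
7. G. Corsi and S. Ghilardi, *Directed frames*, Arch. Math. Logic 29 (1989).
8. J. M. Dunn and R. K. Meyer, *Algebraic completeness results for Dummett's LC and its extensions*, Z. Math. Logik Grundlagen Math. 17 (1971).
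9. K. Fine, *The permutation principle in quantificational logic*, J. Philos. Logic 12 (1983).
10. K. Fine, *Logics containing K4. Part II*, J. Symbolic Logic 50 (1985).
11. S. Ghilardi, *Incompleteness results in Kripke semantics*, J. Symbolic Logic 56 (1991).
12. R. Goldblatt and I. Hodkinson, *Commutativity of quantifiers in varying-domain Kripke models*, in Towards Mathematical Philosophy, Springer, 2009.
13. S. Kripke, *Semantical analysis of intuitionistic logic I*, in Formal Systems and Recursive Functions, North-Holland, 1965.
14. T. S. Lyon, I. Shillito and A. Tiu, *Taking bi-intuitionistic logic first-order: a proof-theoretic investigation via polytree sequents*, CSL 2025. arXiv:2404.15855.
15. H. Ono, *Model extension theorem and Craig's interpolation theorem for intermediate predicate logics*, Rep. Math. Logic 15 (1983).
16. T. Shimura, *Kripke completeness of some intermediate predicate logics with the axiom of constant domain and a variant of canonical formulas*, Studia Logica 52 (1993).
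17. M. Zakharyaschev, *Canonical formulas for K4. Part II: Cofinal subframe logics*, J. Symbolic Logic 61 (1996).
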